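# Permanents of dominant matrices and tensors: deterministic and subquadratic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed $\lambda>1$, Mann gave a randomised $O(n^2\epsilon^{-2})$ algorithm for approximating the permanent of a complex $\lambda$-permutationally-dominant matrix. He asked whether a deterministic polynomial-time algorithm exists. We give one, and extend it to the diagonally dominant tensors for which Barvinok gave a quasi-polynomial algorithm. We also reduce the randomised running time to $O(m+(n/\epsilon)^{2-c})$, where $m\le n^2$ is the number of non-zero entries and $c=c(\lambda)>0$. Finally, we show that approximation is #P-hard for every fixed $\lambda<1$.

## 1. Introduction

A matrix $A\in\mathbb C^{n\times n}$ is *$\lambda$-permutationally-dominant*, or *$\lambda$-dominant* for short, if there is a permutation $\pi$ such that every row $u$ satisfies
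$$a_{u,\pi(u)}\neq0,\qquad \lambda\sum_{v\ne\pi(u)}|a_{uv}|\le|a_{u,\pi(u)}|.$$
For $0<\epsilon\le1$, an *$\epsilon$-approximation* to $x\in\mathbb C$ is a number $\hat x$ with $|\hat x-x|\le\epsilon|x|$. As in [M], we count operations in the real-RAM model. The matrix is given as a list of its $m$ non-zero entries; for input given as an array, read $m=n^2$. We assume $n\ge2$.

### Previous results

For fixed $\lambda>1$, the best known bounds for this class were as follows.

* **Deterministic.** Barvinok [B] gave an algorithm with running time $n^{O(\log(n/\epsilon))}$, for both matrices and tensors. The method of Patel and Regts [PR] makes this polynomial when the support has bounded degree.
* **Randomised.** Mann [M] gave an algorithm for matrices with running time $O(n^2\epsilon^{-2})$. He asked whether there is a deterministic polynomial-time algorithm, and whether approximation is #P-hard for $\lambda\le1$.

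Other recent results concern different inputs. Yi [Y] gave a deterministic fully polynomial scheme for permanents of dense non-negative matrices with comparable non-zero entries. Yin and Zhang [YZ] gave such schemes for the hardcore model, the Ising model and colourings on graphs of unbounded degree. Subquadratic randomised counting is known for several spin systems [AFFGW, CCLZ].

### New results

**Theorem 1 (deterministic algorithm).** Fix $\lambda>1$. A deterministic algorithm computes an $\epsilon$-approximation to the permanent of any $\lambda$-dominant complex matrix in time
$$O_\lambda\big(m\,(n/\epsilon)^{1+5/\ln\lambda}\big).$$

**Theorem 2 (faster randomised algorithm).** Fix $\lambda>1$. A randomised algorithm computes such an approximation with probability at least $2/3$ in time
$$O_\lambda\big(m+(n/\epsilon)^{2-c}\big),\qquad c=\frac{2\ln\lambda}{6+5\ln\lambda}.$$

Thus, apart from reading the input, Theorem 2 improves Mann's bound by a polynomial factor in both $n$ and $1/\epsilon$, for every $\lambda>1$. On dense matrices it runs in linear time for all $\epsilon\ge n^{-c/2}$.

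For a tensor $A\in\mathbb C^{[n]^d}$, put
$$\operatorname{PER}A=\sum_{\sigma_2,\dots,\sigma_d\in S_n}\ \prod_{i=1}^n a_{i,\sigma_2(i),\dots,\sigma_d(i)}.$$
Call $A$ *$\lambda$-diagonally-dominant* if each $a_{i,\dots,i}$ is non-zero and has modulus at least $\lambda$ times the sum of the moduli of the other entries with first index $i$.

**Theorem 3 (tensors).** Fix $d\ge2$ and $\lambda>1$. A deterministic algorithm computes an $\epsilon$-approximation to $\operatorname{PER}A$, for any $\lambda$-diagonally-dominant complex tensor $A$, in time $(n/\epsilon)^{O_{d,\lambda}(1)}$.

**Theorem 4 (the threshold).**

1. For every fixed $0<\lambda<1$, computing a $\frac12$-approximation to the permanent of a $\lambda$-dominant real rational matrix is #P-hard.
2. For $1$-dominant real rational matrices, an $\epsilon$-approximation can be computed in randomised polynomial time with an NP oracle. Hence this problem is not #P-hard unless the polynomial hierarchy collapses.

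We do not decide whether $\lambda=1$ admits an efficient algorithm, or whether that case is #P-hard for complex matrices.

### Method and credit

Following Barvinok, we approximate the first $k=O(\log(n/\epsilon))$ Taylor coefficients of a logarithm. They satisfy a recursion whose state includes a set $S$ of up to $k$ deleted indices, so there are $n^{O(k)}$ states.

We store each function of $S$ as a multilinear polynomial in the indicators $\mathbf 1[i\in S]$ and discard its small coefficients. The coefficients have total modulus $2^{O(k)}$, so few survive. At most $2^k$ monomials are non-zero at any relevant $S$, so the discarded ones cause little error, however many there are. This gives Theorem 1. For Theorem 2 we use a coarse version of the same computation as a control variate. For Theorem 3 we use a non-commutative version.

Compressing functions of the history in a deletion recursion is also the strategy of Yin and Zhang [YZ], who use greedy $L^2$ approximation under an auxiliary Markov chain. Our compression has pointwise error bounds, which the proof of Theorem 2 uses. Discarding small coefficients of an operator expansion is familiar from Pauli propagation [R]. Formula (4) below is a form of the loop-erasure expansion of Viennot [V], and sampling this expansion for the permanent is Mann's idea.

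## 2. A recursion for the logarithm

Let $\lambda>1$, $\theta=1/\lambda$, $N=n/\epsilon$ and $V=[n]$. The entry $a_{u,\pi(u)}$ is the unique entry of largest modulus in row $u$. Permuting columns and scaling rows, we obtain in time $O(m)$ a matrix $B$ with
$$\operatorname{per}A=\Big(\prod_u a_{u,\pi(u)}\Big)\operatorname{per}(I+\theta B),\qquad b_{vv}=0,\qquad \sum_w|b_{vw}|\le1.$$
Call a matrix with the last two properties *normalised*.

For $S\subseteq V$, let $Z_S(z)$ be the permanent of $I+zB$ with the rows and columns in $S$ deleted. Write $Z=Z_\varnothing$ and $\log Z=\sum_{j\ge1}c_jz^j$. Each $Z_S$ has constant term $1$, so the quotients below are formal power series. For a sequence $W=(w_0,\dots,w_j)$, put $b(W)=\prod_i b_{w_{i-1}w_i}$.

For $v\in S$ and $u\in V$, define
$$E_v(S,u)=\sum_{r\ge0}\ \sum_{\substack{w_1,\dots,w_r\notin S\\ \text{distinct}}}z^{r+1}\,b(v,w_1,\dots,w_r,u)\,\frac{Z_{S\cup\{w_1,\dots,w_r\}}}{Z_S},$$
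$$F_v(S,u)=\frac{Z_S}{Z_{S-v}}\,E_v(S,u).$$
Both series have zero constant term. Let $E_{v,j}$ and $F_{v,j}$ be their coefficients of $z^j$.

For a sequence of indices, let $L$ be the number of loops removed by chronological loop erasure. That is, read the sequence while maintaining a self-avoiding path. If the next index is already on the path, cut the path back to it and count one loop. Otherwise append the index.

**Lemma 5.** For $v\in S$ and $u\in V$,
$$E_{v,1}(S,u)=b_{vu},\qquad E_{v,j}(S,u)=\sum_{w\notin S}b_{vw}F_{w,j-1}(S+w,u)\quad(j\ge2),\tag{1}$$
$$F_{v,j}(S,u)=E_{v,j}(S,u)-\sum_{i=1}^{j-1}E_{v,i}(S,v)\,F_{v,j-i}(S,u).\tag{2}$$
Moreover,
$$jc_j=\sum_{v\in V}F_{v,j}(\{v\},v),\tag{3}$$
$$jc_j=\sum_{\substack{W=(w_0,\dots,w_j)\\ w_j=w_0}}(-1)^{L(w_0,\dots,w_{j-1})}\,b(W).\tag{4}$$

*Proof.* In the definition of $E_v$, separate the term $r=0$ and group the others by $w=w_1$. This gives (1).

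Expanding the permanent according to the cycle through $v$ gives
$$Z_{S-v}=Z_S\,\big(1+E_v(S,v)\big).$$
Hence $(1+E_v(S,v))F_v(S,u)=E_v(S,u)$, which is (2). It also follows that $F_v(\{v\},v)=1-Z_{\{v\}}/Z$.

We have $Z=\sum_{T\subseteq V}z^{|T|}\operatorname{per}B[T]$, where $B[T]$ is the principal submatrix on $T$. Therefore
$$\frac{zZ'}{Z}=\sum_v\Big(1-\frac{Z_{\{v\}}}{Z}\Big),\tag{5}$$
which gives (3).

For (4), give each sequence $W=(v=w_0,\dots,w_j=u)$ the weight $(-1)^{L(w_0,\dots,w_{j-1})}b(W)$. Let $E'_{v,j}(S,u)$ be the total weight of the sequences whose interior $w_1,\dots,w_{j-1}$ avoids $S$. Let $F'_{v,j}(S,u)$ be the total weight of those whose interior avoids $S-v$.

Removing the first step shows that $E',F'$ satisfy (1). The loop count is unchanged because $v$ does not occur in the interior.

A sequence counted by $F'$ but not by $E'$ first returns to $v$ at some time $i<j$. In that case
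$$L(w_0,\dots,w_{j-1})=L(w_0,\dots,w_{i-1})+1+L(w_i,\dots,w_{j-1}).$$
So $E',F'$ also satisfy (2). Equations (1) and (2) determine their solution by induction on $j$. Thus $F'=F$, and (4) follows from (3). ∎

By (4), $|c_j|\le n/j$. Hence $\sum_jc_j\theta^j$ converges to a logarithm of $Z(\theta)$. Choose a positive integer $K=\log_\lambda N+O_\lambda(1)$ such that
$$\sum_{j>K}|c_j|\theta^j\le\frac{n\theta^K}{\lambda-1}\le\frac\epsilon4.\tag{6}$$
Since $e^{\epsilon/2}-1\le\epsilon$, it suffices to compute
$$\Lambda=\sum_{j\le K}c_j\theta^j$$
to additive error $\epsilon/4$.

## 3. Solving the recursion with sparse tables

In the next proposition, $\tilde O$ hides a fixed polynomial in $k$ and $\log(n/\xi)$.

**Proposition 6.** Let $B$ be normalised with at most $m$ non-zero entries, where $m\ge n$. Let $k\ge1$ and $0<\xi\le1$. In deterministic time $\tilde O(m\,144^k/\xi)$ one can compute numbers $p_{v,j}$, for $v\in V$ and $1\le j\le k$, and a data structure with the following properties.

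1. $|p_{v,j}-F_{v,j}(\{v\},v)|\le\xi$.
2. Given $v$ and $j$, one can sample in time $\tilde O(6^k)$ a random variable that has mean $F_{v,j}(\{v\},v)$ and always lies within $\xi$ of $p_{v,j}$.

*Proof.* Property 1 follows from property 2 by taking expectations, so we prove property 2. Put
$$\eta=\frac{\xi}{2\cdot24^k},\qquad r=4^k\eta\le\frac14.$$

**Step 1: tables.** A *table* $g$ is a finite list of terms $(T,u,\gamma)$ with $T\subseteq V$, $u\in V$ and $\gamma\in\mathbb C$. Terms with the same key $(T,u)$ are always merged by adding their coefficients. The table represents the function
$$g(S,u)=\sum_{(T,u,\gamma)\in g,\ T\subseteq S}\gamma .$$
Let $\|g\|$ be the sum of the moduli of all its coefficients, so that $|g(S,u)|\le\|g\|$. We use linear combinations and three further operations.

* *Restriction.* The table $R_wg$ replaces each term $(T,u,\gamma)$ by the two terms $(T\setminus\{w\},u,\gamma)$ and $(T\cup\{w\},u,-\gamma)$. Then
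$$(R_wg)(S,u)=\mathbf 1[w\notin S]\,g(S+w,u),\qquad\|R_wg\|\le2\|g\|.$$

* *Pruning.* The table $[g]_\eta$ keeps only the terms with $|\gamma|\ge\eta$. It has at most $\|g\|/\eta$ terms. Since $S$ has $2^{|S|}$ subsets,
$$\big|[g]_\eta(S,u)-g(S,u)\big|\le2^{|S|}\eta.\tag{7}$$

* *Pruned product.* The table $g*_vh$ has a term $(T\cup T',u,\gamma\gamma')$ for each pair $(T,v,\gamma)\in g$, $(T',u,\gamma')\in h$ with $|\gamma\gamma'|\ge\eta$. There are at most $\|g\|\|h\|/\eta$ such pairs, and $\|g*_vh\|\le\|g\|\|h\|$. An omitted pair affects the value at $(S,u)$ only if $T,T'\subseteq S$, so
$$\big|(g*_vh)(S,u)-g(S,v)h(S,u)\big|\le4^{|S|}\eta.\tag{8}$$

**Step 2: the algorithm.** Let $\bar E_{v,1}$ consist of the terms $(\varnothing,u,b_{vu})$ with $b_{vu}\neq0$. For $j=1,\dots,k$ and all $v$, compute and store
$$\bar E_{v,j}=\sum_wb_{vw}\,R_w\tilde F_{w,j-1}\quad(j\ge2),\qquad\tilde E_{v,j}=[\bar E_{v,j}]_\eta,$$
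$$\tilde F_{v,j}=\tilde E_{v,j}-\sum_{i=1}^{j-1}\tilde E_{v,i}*_v\tilde F_{v,j-i}.$$
Set $p_{v,j}=\tilde F_{v,j}(\{v\},v)$.

**Step 3: sizes and running time.** Define $f_0=0$ and
$$e_j=\mathbf 1[j=1]+2f_{j-1},\qquad f_j=e_j+\sum_{i=1}^{j-1}e_if_{j-i}.$$
By induction, using $\sum_w|b_{vw}|\le1$, we have
$$\|\tilde E_{v,j}\|\le\|\bar E_{v,j}\|\le e_j,\qquad\|\tilde F_{v,j}\|\le f_j.$$
By Step 1, $\tilde E_{v,j}$ and $\tilde F_{v,j}$ have at most $f_j/\eta$ terms. By induction, all sets $T$ occurring at level $j$ have fewer than $j$ elements.

For a sequence $(x_j)$, write $x^{(J)}=\sum_{j=1}^J6^{-j}x_j$. If $f^{(J-1)}\le\frac12$, then
$$e^{(J)}=\tfrac16+\tfrac13f^{(J-1)}\le\tfrac13,\qquad f^{(J)}\le e^{(J)}\big(1+f^{(J-1)}\big)\le\tfrac12.\tag{9}$$
So (9) holds for all $J$. In particular, each $\tilde E_{v,j}$ and $\tilde F_{v,j}$ has at most $M=6^k/(2\eta)=144^k/\xi$ terms.

Store the tables in balanced search trees. Forming all the $\bar E_{v,j}$ takes time $\tilde O(mM)$. To form a pruned product, sort the second table by decreasing modulus. For each relevant term of the first table, scan the second until the product falls below $\eta$. This takes time $\tilde O(M)$, and there are at most $nk^2$ products. The total time is $\tilde O(mM)$, as claimed.

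**Step 4: the sampler.** Call $(v,j,S,u)$ *admissible* if $v\in S$, $1\le j\le k$ and $|S|\le k-j+1$. We define two random procedures on admissible arguments. Every recursive call uses fresh randomness.

Set $E^*_{v,1}(S,u)=b_{vu}$. For $j\ge2$, choose an index $w$ with probability $|b_{vw}|$, and no index with the remaining probability. If an index $w\notin S$ is chosen, set
$$E^*_{v,j}(S,u)=\bar E_{v,j}(S,u)+\frac{b_{vw}}{|b_{vw}|}\Big(F^*_{w,j-1}(S+w,u)-\tilde F_{w,j-1}(S+w,u)\Big).$$
Otherwise set $E^*_{v,j}(S,u)=\bar E_{v,j}(S,u)$. Finally, set
$$F^*_{v,j}(S,u)=E^*_{v,j}(S,u)-\sum_{i=1}^{j-1}E^*_{v,i}(S,v)\,F^*_{v,j-i}(S,u).$$
All recursive calls have admissible arguments. For $j\ge2$ we have
$$\bar E_{v,j}(S,u)=\sum_{w\notin S}b_{vw}\tilde F_{w,j-1}(S+w,u).$$
Hence (1), (2), independence and induction give $\mathbb E E^*_{v,j}=E_{v,j}$ and $\mathbb E F^*_{v,j}=F_{v,j}$. The required random variable is $F^*_{v,j}(\{v\},v)$.

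The number of calls in an evaluation of $F^*_{v,j}$ is at most $t_j$, where $t_j=j+1+2\sum_{1\le i<j}t_i$. Thus $t_1=2$ and $t_j=3t_{j-1}+1$, so $t_j\le3^j-1$. Each call evaluates at most two stored tables, and an evaluation takes $2^{|S|}\le2^k$ look-ups. A sample therefore costs $\tilde O(6^k)$.

**Step 5: the error.** Define $\beta_0=0$ and
$$\alpha_j=r+\beta_{j-1},\qquad\beta_j=r+\alpha_j+\sum_{i=1}^{j-1}\big(\alpha_if_{j-i}+e_i\beta_{j-i}+\alpha_i\beta_{j-i}\big).$$
At an admissible argument, the pruning error (7) is at most $r$. The errors (8) of the $j-1$ products add up to at most $(j-1)4^{k-j+1}\eta\le r$. We also have the general inequality
$$|xy-\tilde x\tilde y|\le|x-\tilde x||\tilde y|+|\tilde x||y-\tilde y|+|x-\tilde x||y-\tilde y|.$$
By induction, at all admissible arguments and for every outcome of the random choices,
$$|E^*_{v,j}-\tilde E_{v,j}|\le\alpha_j,\qquad|F^*_{v,j}-\tilde F_{v,j}|\le\beta_j.$$

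Suppose that $\beta^{(J-1)}\le2r$. Then $\alpha^{(J)}\le r/5+r/3=8r/15$. By (9) and $2r\le\frac12$,
$$\beta^{(J)}\le\frac r5+\frac{8r}{15}\Big(1+\frac12+2r\Big)+\frac{2r}3\le\frac{29r}{15}\le2r.$$
So $\beta^{(J)}\le2r$ for all $J$. Therefore $\beta_j\le2r\,6^k=\xi$ for $j\le k$, which proves property 2. ∎

## 4. The two algorithms for matrices

In this section, constants may depend on $\lambda$, and $\tilde O$ hides powers of $\log N$.

### Proof of Theorem 1

Apply Proposition 6 with $k=K$ and $\xi=\epsilon/(4nK)$. By (3), the number
$$\sum_{j\le K}\frac{\theta^j}{j}\sum_vp_{v,j}$$
is within $Kn\xi=\epsilon/4$ of $\Lambda$. Only Step 2 is executed, so the algorithm is deterministic. Its running time is
$$\tilde O(mN\,144^K)=\tilde O\big(mN^{1+\ln144/\ln\lambda}\big).$$
Since $\ln144<5$, the theorem follows. ∎

The algorithm is also polynomial in the bit model. Take $\lambda$ and $\epsilon$ rational and the entries in $\mathbb Q(i)$, and let $D$ be a common denominator for $B$. Every coefficient at level $j$ lies in $D^{-j}\mathbb Z[i]$ and has modulus at most $6^j$. All comparisons can be made between squared moduli. The final exponential is needed only to relative accuracy $\epsilon/10$.

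### Proof of Theorem 2

We use tables only for short walks whose steps all have large weight. The other walks can be sampled directly with small variance. Put
$$\ell=\Big\lceil\frac{\ln N}{\ln(353\lambda^5)}\Big\rceil,\qquad\tau=\theta^{2\ell},\qquad\xi=\theta^\ell\,6^{-\ell/2}.$$
Increase $K$ if necessary so that $K\ge\ell$.

Call an entry of $B$ *light* if its modulus is less than $\tau$. Let $B'$ be obtained from $B$ by setting the light entries to zero. It is normalised and has at most $n/\tau$ non-zero entries. Let $c_j'$ be the coefficients of $\log\operatorname{per}(I+zB')$, and put $\Lambda'=\sum_{j\le\ell}c_j'\theta^j$. We estimate $\Lambda'$ and $\Lambda-\Lambda'$ separately.

**Estimating $\Lambda'$.** Apply Proposition 6 to $B'$ with $k=\ell$. Since $144\sqrt6<353$, the preprocessing time is
$$\tilde O\Big(\frac{n\,144^\ell}{\tau\xi}\Big)=\tilde O\big(n\tau\,(353\lambda^5)^\ell\big)=\tilde O(N^2\tau).$$
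Choose $v\in V$ uniformly and, using the sampler for $B'$, set
$$X=\sum_{j\le\ell}\frac{\theta^j}j\sum_wp_{w,j}\;+\;n\sum_{j\le\ell}\frac{\theta^j}j\Big(F^*_{v,j}(\{v\},v)-p_{v,j}\Big).$$
By (3), $\mathbb EX=\Lambda'$. The first summand is a constant, computed once. The second has modulus at most $n\xi/(\lambda-1)$.

Hence the mean of $O(1+N^2\xi^2)$ independent copies of $X$ has variance at most $\epsilon^2/96$. These copies cost $\tilde O(6^\ell+N^2\xi^26^\ell)=\tilde O(N^2\tau)$, because $\xi^26^\ell=\tau$ and $6^\ell$ is dominated by the preprocessing bound.

**Estimating $\Lambda-\Lambda'$.** Start a random walk at a uniform $w_0\in V$. From $x$ it moves to $y$ with probability $|b_{xy}|$, and it stops with the remaining probability. Run it for at most $K$ steps. After $O(m)$ preprocessing, each step takes $O(\log n)$ time by binary search.

For $j\le K$, let $\mathcal A_j$ be the event that all of the following hold:

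* the walk makes at least $j$ steps;
* $w_j=w_0$;
* either $j>\ell$, or one of the first $j$ steps uses a light entry.

On $\mathcal A_j$ put
$$Y_j=n\,(-1)^{L(w_0,\dots,w_{j-1})}\frac{b(w_0,\dots,w_j)}{|b(w_0,\dots,w_j)|},$$
and put $Y_j=0$ otherwise. The signs in (4) do not depend on the matrix, so
$$\mathbb EY_j=jc_j-\mathbf 1[j\le\ell]\,jc_j'.$$
Thus $Y=\sum_{j\le K}\theta^jY_j/j$ has mean $\Lambda-\Lambda'$, and it can be sampled in time $\tilde O(1)$.

Consider the closed walks of length $j$ whose last step is light. Their total absolute weight is at most
$$\tau\sum_{w_0,\dots,w_{j-1}}|b(w_0,\dots,w_{j-1})|\le\tau n.$$
By cyclic rotation, the same bound holds for each of the $j$ possible positions of a light step. Since $w_0$ is uniform, $\Pr(\mathcal A_j)\le j\tau$ for $j\le\ell$. The triangle inequality in $L^2$ now gives
$$\big(\mathbb E|Y|^2\big)^{1/2}\le n\sum_{j\le\ell}\frac{\theta^j\sqrt{j\tau}}{j}+n\sum_{j>\ell}\theta^j\le\frac{2n\sqrt\tau}{\lambda-1}.$$
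So the mean of $O(1+N^2\tau)$ independent copies of $Y$ has variance at most $\epsilon^2/96$.

**Conclusion.** The sum of the two independent sample means has expectation $\Lambda$ and variance at most $\epsilon^2/48$. By Chebyshev's inequality, it is within $\epsilon/4$ of $\Lambda$ with probability at least $2/3$.

The total time is $O(m)+\tilde O(N^2\tau)$, and
$$\tau\le N^{-2\ln\lambda/(\ln353+5\ln\lambda)}.$$
Since $\ln353<6$, the time is $O(m+N^{2-c})$. ∎

## 5. Tensors: proof of Theorem 3

After scaling slices, we must approximate $Z(\theta)$, where $Z(z)=\operatorname{PER}(I+zB)$. Here $I$ is the tensor with ones on the diagonal and zeros elsewhere. The tensor $B$ has zero diagonal and satisfies $\sum_{t:\,t_1=v}|b_t|\le1$ for every $v$. We use the following result.

> **Barvinok [B, Theorem 1.5].** If a complex tensor $C$ satisfies $\sum_{t:\,t_1=v}|C_t|<1$ for every $v$, then $\operatorname{PER}(I+C)\ne0$.

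It follows that $Z(z)=\prod_{i=1}^n(1-\zeta_iz)$ with all $|\zeta_i|\le1$. So again $|c_j|\le n/j$, and (6) holds.

Let $Z_S$ be the permanent after the indices in $S$ are deleted in every direction. Identity (5) holds with the same proof. It therefore suffices to compute the coefficients of $Z_{\{v\}}/Z$ up to degree $K$, for all $v$, each to additive error $\epsilon/(4nK)$.

### 5.1 An operator recursion

Call a set $\Gamma$ of off-diagonal tuples *closed* if every index occurring in $\Gamma$ occurs exactly once in each of the $d$ positions. Let $V(\Gamma)$ be the set of these indices, and put $b(\Gamma)=\prod_{t\in\Gamma}b_t$. Then $Z_S$ is the sum of $z^{|\Gamma|}b(\Gamma)$ over all closed $\Gamma$ with $V(\Gamma)\cap S=\varnothing$.

Draw arcs $t_1\to t_p$ for $t\in\Gamma$ and $2\le p\le d$. Every vertex of $V(\Gamma)$ has in-degree and out-degree $d-1$, so each connected component is strongly connected. Separating the component of an index $v\notin S$ gives
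$$Z_S=Z_{S+v}+\sum_\Gamma z^{|\Gamma|}\,b(\Gamma)\,Z_{S\cup V(\Gamma)},\tag{10}$$
where $\Gamma$ ranges over the connected closed sets with $v\in V(\Gamma)\subseteq V\setminus S$.

We encode a depth-first search of $\Gamma$ by matrices. A *state* is a sequence $s=(s_i)_{i\in V}$ of subsets of $[d]$, where $s_i$ records the positions in which $i$ has been used. Its *support* is $\{i:s_i\neq\varnothing\}$. An *operator* is a matrix indexed by states. Rows are initial states, so products are read from left to right.

Define the following *local* matrices, indexed by subsets $a\subseteq[d]$. Entries not mentioned are zero.

* $x$ has entry $1$ at $(a,a)$ for every $a\ne\varnothing$.
* $U_p$ has entry $1$ at $(a,a\cup\{p\})$ whenever $a\ne\varnothing$ and $p\notin a$.
* $W_p$ has entry $1$ at $(\varnothing,\{1\}\cup\{p\})$.

A superscript $(w)$ means that the local matrix acts on coordinate $w$, and the identity acts on the other coordinates.

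For a local matrix $y$, let $\phi(y)=\sigma_\varnothing(I-x)+\sigma_{[d]}\,x$, where $\sigma_a$ is the sum of row $a$ of $y$. Then $\phi$ is a linear projection onto $\operatorname{span}\{I,x\}$. Put $\Phi=\phi^{\otimes n}$.

For any operator $O$, the operator $\Phi(O)$ is diagonal. Its entry at a state with support $S$ is the row sum of $O$ at the state that equals $[d]$ on $S$ and $\varnothing$ elsewhere. This is immediate for tensor products, and follows in general by linearity.

Define power series with operator coefficients by
$$\begin{aligned}
P_v&=z\sum_{t:\,t_1=v}b_t\,Q_{t_2,2}\cdots Q_{t_d,d},\\
G_v&=I-\Phi\big(W_1^{(v)}P_v\big)\,G_v,\\
Q_{v,p}&=U_p^{(v)}+G_v\,W_p^{(v)}P_v\qquad(2\le p\le d).
\end{aligned}\tag{11}$$
Their constant terms are $0$, $I$ and $U_p^{(v)}$. The higher coefficients are determined degree by degree, in the order $P,G,Q$. Each coefficient of $G_v$ is a polynomial in the $x^{(i)}$. So $G_v$ is diagonal, and its entry at a state depends only on the support $S$. Call this entry $G_v(S)$.

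**Lemma 7.** If $v\notin S$, then $G_v(S)=Z_{S+v}/Z_S$.

*Proof.* By (11), $P_v$ is the weighted transition matrix of the following procedure.

> *Expand$(v)$.* Choose an off-diagonal tuple $t$ with $t_1=v$, with weight $zb_t$. For $p=2,\dots,d$, put $w=t_p$ and do one of the following.
> * If $p\in s_w$, abort with weight zero.
> * If $s_w\ne\varnothing$ and $p\notin s_w$, add $p$ to $s_w$.
> * If $s_w=\varnothing$, multiply the weight by $G_w(\operatorname{supp}s)$, set $s_w=\{1,p\}$, and call Expand$(w)$.

Each recursive call enlarges the support, so the procedure terminates. The entry of $\Phi(W_1^{(v)}P_v)$ at support $S$ is the total weight of the runs of Expand$(v)$ from the state that equals $[d]$ on $S$, $\{1\}$ at $v$, and $\varnothing$ elsewhere.

Consider a run that does not abort, and let $T\subseteq V\setminus S$ be the set of indices it expands. It chooses $|T|$ tuples. All their coordinates lie in $T$, and no two of the tuples agree in any position. They therefore form a closed set $\Gamma$ with $V(\Gamma)=T$, which is connected by construction.

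Conversely, let $\Gamma$ be as in (10). The run that always chooses tuples from $\Gamma$ is unique and never aborts. By strong connectivity it uses all of $\Gamma$. So the non-aborting runs correspond bijectively to the sets $\Gamma$ in (10).

Now use downward induction on $|S|$. The factors $G_w$ in a run are evaluated at strict supersets of $S$ that do not contain $w$. By induction they telescope to $Z_{S\cup T}/Z_{S+v}$. By (10), the total weight of the runs is $Z_S/Z_{S+v}-1$. The second equation of (11) then gives $G_v(S)\,Z_S/Z_{S+v}=1$. ∎

### 5.2 Two norms

Fix a basis of the local matrices consisting of $I$, $x$ and a basis of $\ker\phi$. A *monomial* is a tensor product of $n$ basis elements. Its *size* is the number of factors other than $I$. Write $O=\sum_MO_M\,M$ for the expansion of an operator in monomials.

The map $\Phi$ keeps some monomials and deletes the rest. The coefficient of the identity monomial in $G_v$ is $G_v(\varnothing)=Z_{\{v\}}/Z$, which is the series we need.

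For local basis elements write $ab=\sum_c\mu_{ab}^c\,c$, and put $\kappa=\sum_{a,b,c}|\mu_{ab}^c|\ge1$. This constant depends only on $d$. Define
$$\|O\|=\sum_M\kappa^{\operatorname{size}(M)}|O_M|,\qquad\|O\|_\infty=\max_M|O_M|.$$
Neither norm is increased by deleting monomials, and in particular neither is increased by $\Phi$.

Let $\omega(I)=1$, and let $\omega(a)=\kappa$ for the other local basis elements. Treating the identity separately, we obtain
$$\sum_c|\mu_{ab}^c|\,\omega(c)\le\omega(a)\omega(b),\qquad\sum_b|\mu_{ab}^c|\le\omega(a),\qquad\sum_a|\mu_{ab}^c|\le\omega(b).$$
The structure constants for monomials are products of the local ones. Multiplying these inequalities over the $n$ coordinates therefore gives
$$\|OO'\|\le\|O\|\|O'\|,\qquad\|OO'\|_\infty\le\min\big\{\|O\|\|O'\|_\infty,\ \|O\|_\infty\|O'\|\big\}.\tag{12}$$

### 5.3 The algorithm

Choose $h=h(d)\ge1$ bounding all $\|U_p^{(v)}\|$ and $\|W_p^{(v)}\|$. Put
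$$\rho=\frac1{2d(2h)^d},\qquad\eta=\frac{\epsilon\rho^K}{48hnK}.$$
Solve (11) up to degree $K$, storing operators as lists of monomials. Whenever a coefficient of $z^j$ with $j\ge1$ has been computed, delete its monomials whose coefficients have modulus less than $\eta$. Call the results $\tilde P,\tilde G,\tilde Q$.

**Norm bounds.** Write $|P|_J=\sum_{j=0}^J\rho^j\max_v\|[z^j]P_v\|$. Define $|G|_J$ and $|Q|_J$ in the same way, maximising also over $p$ for $Q$. By (11) and (12),
$$|P|_J\le\rho\,|Q|_{J-1}^{d-1},\qquad|G|_J\le1+h|P|_J|G|_{J-1},\qquad|Q|_J\le h+h|G|_J|P|_J.$$
Induction on $J$ gives
$$|P|_J\le\frac1{2h},\qquad|G|_J\le2,\qquad|Q|_J\le2h.\tag{13}$$
The same argument proves (13) for $\tilde P,\tilde G,\tilde Q$.

**Error.** Put $\delta_P=\sum_{j=0}^K\rho^j\max_v\|[z^j](\tilde P_v-P_v)\|_\infty$, and define $\delta_G$ and $\delta_Q$ likewise. The deletions contribute at most $\sum_{j\ge1}\rho^j\eta\le\eta$ to each. Replace the factors of each product in (11) one at a time, and apply (12) and (13). This gives
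$$\delta_P\le\eta+\rho(d-1)(2h)^{d-2}\delta_Q\le\eta+\frac{\delta_Q}{8h},$$
$$\delta_G\le\eta+2h\delta_P+\tfrac12\delta_G,\qquad\delta_Q\le\eta+2h\delta_P+\tfrac12\delta_G.$$
The last two inequalities give $\delta_G,\delta_Q\le2\eta+4h\delta_P$. The first then gives $\delta_P\le\frac52\eta$, and so $\delta_G\le12h\eta$.

Hence, for $j\le K$, the coefficient of the identity in $[z^j]\tilde G_v$ is within $12h\eta\rho^{-K}=\epsilon/(4nK)$ of $[z^j](Z_{\{v\}}/Z)$. This is the required accuracy.

**Running time.** By (13), each stored list has at most $2h\rho^{-K}/\eta$ monomials. By induction, for $j\ge1$ the monomials at degree $j$ have size at most $dj-1$ in $\tilde P$, and at most $dj$ in $\tilde G$ and $\tilde Q$. A product of $O_d(1)$ such monomials therefore expands into $2^{O_d(K)}$ monomials.

The algorithm forms $n^dK^{O(d)}$ products, each of $O_d(1)$ lists. Since $K=O_\lambda(\log N)$, the total time is $N^{O_{d,\lambda}(1)}$. ∎

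## 6. The threshold: proof of Theorem 4

**Part 1.** Aaronson and Arkhipov [AA] proved that approximating $(\operatorname{per}M)^2$ within any constant factor is #P-hard, under Turing reductions, for real rational matrices $M$. Given such an $n\times n$ matrix and a rational $t>0$, let
$$A=\begin{pmatrix}I+tM&I\\-I&I\end{pmatrix}.$$
In a non-zero term of $\operatorname{per}A$, row $n+v$ uses either column $n+v$ or column $v$. In the second case, column $n+v$ must be used by row $v$, and these two entries contribute $-1$. Summing over the set $T$ of indices in the second case gives
$$\operatorname{per}A=\sum_{T\subseteq V}(-1)^{|T|}\operatorname{per}\big((I+tM)[V\setminus T]\big)=\operatorname{per}\big((I+tM)-I\big)=t^n\operatorname{per}M.$$

Let $\mu$ be the largest absolute row sum of $M$. Choose $t$, of polynomial bit length, with $t\mu\le(1-\lambda)/(1+\lambda)$. In each of the first $n$ rows of $A$, the diagonal entry is at least $1-t\mu>0$, and the other entries have total modulus at most $1+t\mu$. In each of the last $n$ rows, both quantities equal $1$. So $A$ is $\lambda$-dominant.

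A $\frac12$-approximation to $\operatorname{per}A$ determines $(\operatorname{per}M)^2$ within a factor of $4$. This proves part 1.

**Part 2.** Find $\pi$ by computing a perfect matching among the non-zero entries that carry at least half of the absolute sum of their row. After scaling, we must approximate $\operatorname{per}(I+B)$ for a real normalised matrix $B$. We reduce to one off-diagonal entry per row, as in Barvinok's proof of zero-freeness [B].

Independently for each row $v$, select column $w$ with probability $|b_{vw}|$, or no column with the remaining probability. Let $\hat B$ have the entry $\operatorname{sgn}b_{vw}$ at each selected position and zeros elsewhere. The permanent is linear in each row, so $\operatorname{per}(I+B)=\mathbb E\operatorname{per}(I+\hat B)$.

The selected arcs form a digraph with out-degree at most one, whose cycles are therefore disjoint. Hence
$$\operatorname{per}(I+B)=\mathbb E\prod_{\text{cycles }C}\Big(1+\prod_{(v,w)\in C}\operatorname{sgn}b_{vw}\Big).$$
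Each factor is $0$ or $2$. After clearing denominators, the right-hand side is a sum of efficiently computable non-negative integers, indexed by the selections. It is therefore a #P function of the input.

By Stockmeyer's theorem [S], every #P function can be approximated to relative error $\epsilon$ by a randomised algorithm with an NP oracle, in time polynomial in the input length and $1/\epsilon$. If this approximation problem were #P-hard, we would have $\mathrm P^{\#\mathrm P}\subseteq\mathrm{BPP}^{\mathrm{NP}}\subseteq\Sigma_3^p$. Toda's theorem $\mathrm{PH}\subseteq\mathrm P^{\#\mathrm P}$ [T] would then collapse the polynomial hierarchy. ∎

## References

[AA] S. Aaronson and A. Arkhipov, *The computational complexity of linear optics*, Theory of Computing 9 (2013), 143–252.

[AFFGW] K. Anand, W. Feng, G. Freifeld, H. Guo and J. Wang, *Approximate counting for spin systems in sub-quadratic time*, ICALP 2024.

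[B] A. Barvinok, *Computing permanents of complex diagonally dominant matrices and tensors*, Israel J. Math. 232 (2019); arXiv:1801.04191.

[CCLZ] X. Chen, Z. Chen, K. Liu and X. Zhang, *Subquadratic counting via perfect marginal sampling*, arXiv:2604.02235.

[M] R. L. Mann, *Fast algorithms for permanents of permutationally-dominant matrices*, arXiv:2611.33485.

[PR] V. Patel and G. Regts, *Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials*, SIAM J. Comput. 46 (2017), 1893–1919.

[R] M. S. Rudolph, T. Jones, Y. Teng, A. Angrisani and Z. Holmes, *Pauli propagation: a computational framework for simulating quantum systems*, arXiv:2505.21606.

[S] L. Stockmeyer, *On approximation algorithms for #P*, SIAM J. Comput. 14 (1985), 849–861.

[T] S. Toda, *PP is as hard as the polynomial-time hierarchy*, SIAM J. Comput. 20 (1991), 865–877.

[V] G. X. Viennot, *Heaps of pieces, I: basic definitions and combinatorial lemmas*, Lecture Notes in Math. 1234 (1986), 321–350.

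[Y] Z. Yi, *Diffuse Gaussian truncation for deterministic approximate counting*, arXiv:2609.04079.

[YZ] Y. Yin and X. Zhang, *Deterministic approximate counting beyond bounded degree*, arXiv:2611.41741.
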